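\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
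\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\pr}{pr}

\title{Crystalline lifts and Frobenius eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $p\geq 5$ and that $K/\QQ_p$ is unramified. We prove that the restriction to inertia of a representation $G_K\to\GL_n(\Fbar)$ does not determine the Hodge--Tate weights of its crystalline lifts. In fact, for suitable weights in $[0,p+1]$, with repetitions, any linear condition on the characteristic polynomial of Frobenius on a summand occurs as the exact obstruction to lifting. The bound $p+1$ is optimal. For weights in $[0,p]$ we give a necessary and sufficient condition for an arbitrary mod~$p$ representation to lift, and show that this condition depends only on inertia.
\end{abstract}

\maketitle
\tableofcontents

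\section{Introduction}

Let $K$ be the unramified extension of $\QQ_p$ of degree $f$ and let $\rhobar\colon G_K\to\GL_n(\Fbar)$ be continuous. What are the Hodge--Tate weights of the crystalline lifts of $\rhobar$? This is the local question behind the weight part of Serre's conjecture (see the introduction of \cite{BGK}). The explicit answers which have been proposed, from \cite{Serre87} and \cite{BDJ} to \cite{GHS} and \cite{BGK}, involve only the restriction of $\rhobar$ to the inertia group $I_K$. In this paper we show that there can be no such answer in general, and we find the exact point at which inertia ceases to suffice.

We give the cyclotomic character the Hodge--Tate weight $-1$. If $U$ is an unramified $\Fbar$-representation of $G_K$ we write $U(-1)$ for its twist by the inverse of the cyclotomic character, and we put
$$
P_U(T)=\det(1-T\Frob\mid U)
$$
where $\Frob$ is a geometric Frobenius. The restriction of $U(-1)$ to $I_K$ remembers only the dimension of $U$.

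\begin{theoremA}\label{thmA}
Suppose $p\geq 5$. Let $r\geq 1$ and let $\mathcal{L}$ be any linear subspace of the polynomials of degree $\leq r$ over $\Fbar$. There are a continuous $\Fbar$-representation $\rhobar_0$ of $G_K$ and a multiset $\lambda$ of integers in $[0,p+1]$ such that, for every $r$-dimensional unramified $U$, the following are equivalent:
\begin{enumerate}
\item $\rhobar_0\oplus U(-1)$ has a crystalline lift whose $\tau$-Hodge--Tate weights equal $\lambda$ for every embedding $\tau$;
\item $P_U\in\mathcal{L}$.
\end{enumerate}
If $b\geq\max\{1,\operatorname{codim}\mathcal{L}\}$ then one can take $\lambda$ to consist of $0,3,p,p+1$ with respective multiplicities $(b+1)(rf+2),b,r,1$.
\end{theoremA}

For example, if $U$ has Frobenius eigenvalues $z_1,\ldots,z_r$ then we can arrange that a lift exists precisely when $z_1+\cdots+z_r=0$. So the obstruction cannot be explained by coincidences among the Jordan--H\"older factors and their cyclotomic twists.

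Nothing of this kind happens for smaller weights. In Section~\ref{wach} we recall what it means for a lattice in the $(\varphi,\Gamma)$-module of $\rhobar$ to be a Wach lattice of type $\lambda$. This is a condition in characteristic $p$.

\begin{theoremA}\label{thmB}
Suppose $p>2$. Let $\rhobar\colon G_K\to\GL_n(\Fbar)$ be continuous and, for each embedding $\tau$, let $\lambda_\tau$ be a multiset of $n$ integers in $[0,p]$.
\begin{enumerate}
\item There is a crystalline lift of $\rhobar$ with Hodge--Tate weights $\lambda=(\lambda_\tau)$ if and only if $\rhobar$ admits a Wach lattice of type $\lambda$.
\item Whether such a lift exists depends only on the isomorphism class of $\rhobar|_{I_K}$.
\end{enumerate}
\end{theoremA}

Here $\rhobar$ is not assumed to be semi-simple or generic, and the weights need not be distinct. Together the two theorems give:

\begin{corollaryA}\label{corC}
Suppose $p\geq 5$ and let $h\geq 0$. The following holds if and only if $h\leq p$: for every $n$ and all Hodge--Tate weights $\lambda$ in $[0,h]$, the existence of a crystalline lift of $\rhobar\colon G_K\to\GL_n(\Fbar)$ with weights $\lambda$ depends only on $\rhobar|_{I_K}$. For $K=\QQ_p$ there is a counterexample with $n=9$ and $\lambda=\{0,0,0,0,0,0,3,p,p+1\}$.
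\end{corollaryA}

Our starting point is the theorem of Bartlett \cite{Bar1} that, for weights in $[0,p]$, the Hodge--Tate weights of a lift lie in an explicit set determined by $\rhobar^{\operatorname{ss}}|_{I_K}$. For $n=2$ this goes back to Gee--Liu--Savitt \cite{GLS}. Bhatt--Gee--Kisin \cite{BGK} have since found a necessary condition of the same nature for all weights, and they conjecture that it is sufficient for semi-simple $\rhobar$ and $p$-restricted weights. Part (1) of Theorem~\ref{thmB} is closest to Bartlett's work on moduli of Breuil--Kisin modules in \cite{Bar2}, where a cyclotomic-freeness hypothesis is imposed on $\rhobar$, and in \cite{Bar3}. The two dimensional crystalline loci in this range, irregular weights included, are studied in \cite{KLS}. We know of no earlier example in which the existence of a $\GL_n$-valued crystalline lift of given weights depends on more than $\rhobar|_{I_K}$.

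We should be clear about what is not proved. The weights in Theorem~\ref{thmA} are repeated, and the construction does not provide semi-simple examples. It therefore does not contradict the conjectures of \cite{GHS} and \cite{BGK} on Serre weights, and we do not decide whether inertia suffices for all regular weights, or for all semi-simple $\rhobar$. The theorem does show that a proof of either statement must use the extra hypothesis.

The paper is arranged as follows. Section~\ref{wach} contains background on Wach modules. In Section~\ref{normal} we put the Frobenius of a Wach module of height $\leq p+1$ into a normal form, and show that the existence of the $\Gamma$-action comes down to two equations in one constant matrix $\Theta$. The new point is that we can write these equations explicitly modulo $p^2$. Section~\ref{small} proves Theorem~\ref{thmB}, which only needs them modulo $p$. Part (1) is a dimension count and part (2) is a fixed point argument on a projective variety of lattices. In Section~\ref{rigid} we define $\rhobar_0$ and show that $\rhobar_0\oplus U(-1)$ has only one lattice which could be the reduction of the Wach module of a lift. The Frobenius of this lattice contains a long shift, along which we record a sequence of vectors $x_0,\ldots,x_r$. In Section~\ref{large} we show that the equations for $\Theta$ can be solved in characteristic zero only if this sequence satisfies the linear recurrence given by $P_U$. We then construct lifts when it does.

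\subsection{Notation}
Throughout, $p$ is odd and $k$ is the residue field of $K$. We fix a finite extension of $\QQ_p$ containing $K$, with ring of integers $\OO$, maximal ideal $\mm$ and residue field $\FF$, and we enlarge it when convenient. The letter $R$ stands for either $\OO$ or $\FF$. Choose $\tau_0\colon k\to\FF$ and index all such embeddings by $i\in\ZZ/f$, so that $\tau_{i+1}(x^p)=\tau_i(x)$. Graded always means $\ZZ/f$-graded, and $N^{(i)}$ is the degree $i$ part of $N$.

\section{Wach modules}\label{wach}

This section recalls the description of crystalline lattices by Wach modules, and records some identities in the ring over which these modules are defined.

\subsection{The base ring}
Let $\varphi$ and $\Gamma=\ZZ_p^\times$ act on $\ZZ_p[[\pi]]$ by $1+\pi\mapsto(1+\pi)^p$ and $1+\pi\mapsto(1+\pi)^a$ for $a\in\Gamma$. Let $\Delta\subset\Gamma$ be the torsion subgroup and put $\gamma=1+p\in\Gamma$. Set
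$$
q=\sum_{a\in\FF_p}(1+\pi)^{[a]},\qquad v=q-p.
$$
Then $q$ is a unit multiple of $\varphi(\pi)/\pi$, $v$ is a unit multiple of $\pi^{p-1}$, and the ring of $\Delta$-invariants is $S=\ZZ_p[[v]]=\ZZ_p[[q]]$ (see \cite{Wach}). In particular $\varphi(v)=uvq^{p-1}$ with $u\in S^\times$. We put $S_R=R[[v]]$, with $\varphi$ and $\gamma$ acting $R$-linearly, and write $x(0)$ for the value of $x$ at $v=0$.

The unit $\eta=\gamma(q)/q$ has $\eta(0)=1$, so $\eta=1+vw$ for some $w\in S$. Thus
$$
\gamma(v)-v=\gamma(q)-q=vqw,
$$
and $\gamma$ is the identity on $S/vq$. Comparing coefficients of $v$ gives $1+pw(0)=(1+p)^{p-1}$, so $w$ is a unit. Since $\varphi(v)\equiv q^p$ modulo $p$ we may define
$$
\mu=\frac{\varphi(v)-q^p}{p}\in q^{p-1}S.
$$

\begin{lemma}\label{kappa}
There is a $\kappa\in S^\times$ with $\kappa(0)=w(0)$ such that
$$
\gamma(\mu)-\mu=\varphi(vw)-vq^p\kappa,\qquad \eta^p-1\equiv pv\kappa \mod vq^{p-2}.
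$$
\end{lemma}
\begin{proof}
We have $\gamma\varphi(v)-\varphi(v)=\varphi(vqw)=\varphi(vw)(p+\varphi(v))$ and $\gamma(q^p)-q^p=q^p(\eta^p-1)$. Therefore
$$
p(\gamma(\mu)-\mu)=p\varphi(vw)-vq^p\Big(\frac{\eta^p-1}{v}-u^2vq^{p-2}\varphi(w)\Big).
$$
As $S/p$ is a domain the bracketed term equals $p\kappa$ for some $\kappa\in S$. Its value at $v=0$ is $pw(0)$.
\end{proof}

\subsection{Crystalline lattices}
A module over $W(k)\otimes_{\ZZ_p}S_R$ is the same as a graded $S_R$-module, the degree $i$ part being that on which $W(k)$ acts through $\tau_i$. We use the second description.

\begin{definition}
A Wach module over $R$ of height $\leq h$ is a finite free graded $S_R$-module $N$ with commuting semilinear maps $\varphi$ and $\gamma$, of degrees $1$ and $0$, such that
$$
(\gamma-1)N\subset vN,\qquad q^hN\subset\varphi^*N.
$$
Here $\varphi^*N\subset N$ is the submodule generated by $\varphi(N)$. The type of $N$ is the tuple $(\lambda_{\tau_i})$ of multisets such that the linearisation of $\varphi\colon N^{(i)}\to N^{(i+1)}$ has elementary divisors $q^d$, $d\in\lambda_{\tau_i}$. These are taken over the principal ideal domain $S_\OO[\frac1p]$ if $R=\OO$, and over $\FF[[v]]$ if $R=\FF$.
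\end{definition}

Since $\gamma$ has $p$-power order on each $N/(p,v)^jN$ it generates a continuous action of $1+p\ZZ_p$. For an $\FF$-representation $\rhobar$ of $G_K$ let $M(\rhobar)$ be the module of $\Delta$-invariants in its $(\varphi,\Gamma)$-module. By \cite{Fon} and Galois descent, $M$ is an equivalence onto the category of \'etale $(\varphi,1+p\ZZ_p)$-modules over $k\otimes_{\FF_p}\FF((v))$. A \emph{Wach lattice} for $\rhobar$ is a graded $\FF[[v]]$-lattice in $M(\rhobar)$ which is a Wach module. For a representation over $\Fbar$ we allow any finite field of definition $\FF$.

\begin{theorem}[Wach, Colmez, Berger]\label{berger}
There is an equivalence $\rho\mapsto N(\rho)$ from $G_K$-stable $\OO$-lattices in crystalline representations with Hodge--Tate weights in $[0,h]$ to Wach modules over $\OO$ of height $\leq h$. The type of $N(\rho)$ is the tuple of Hodge--Tate weights of $\rho$, and $N(\rho)\otimes_\OO\FF$ is a Wach lattice for $\rho\otimes_\OO\FF$.
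\end{theorem}
\begin{proof}
See \cite[\S\S II.1, III.2--III.4]{Berger}, where weights have the opposite sign. Coefficients are added by functoriality. The modules there are over $W(k)[[\pi]]$; as $\Delta$ acts trivially on them modulo $\pi$, they are obtained from their $\Delta$-invariants by extending scalars.
\end{proof}

\begin{lemma}\label{bounded}
Let $N,N'$ be Wach lattices for $\rhobar$ of height $\leq h$. If $h<2p-2$ then $vN\subset N'$.
\end{lemma}
\begin{proof}
Let $j\geq 0$ be minimal with $v^jN\subset N'$. Then $pj$ is the least $j'\geq0$ with $v^{j'}\varphi^*N\subset\varphi^*N'$. But $v^{h+j}\varphi^*N\subset v^hN'\subset\varphi^*N'$, so $(p-1)j\leq h$.
\end{proof}

\subsection{Matrices}
\begin{notation}\label{matrices}
Choosing a homogeneous basis identifies a Wach module $N$ with $S_R\otimes_RD$ for a free graded $R$-module $D$. Then $\varphi$ and $\gamma$ have matrices $A$ and $G$, of degrees $1$ and $0$, with
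$$
G\gamma(A)=A\varphi(G).
$$
We write $G=1+vw\delta$ and call $\Theta=\delta(0)$ the \emph{residue} of $G$. It is the matrix of the $R$-linear operator $(\gamma-1)/vw$ on $N/vN$.

We view a type $\lambda$ as a diagonal matrix with integer entries, given by $\lambda_{\tau_i}$ on $D^{(i)}$. Let $D_d$ be the span of the basis vectors of weight $d$, and $\pr_d$ the projection onto it. Any matrix $Y$ is a sum of components $Y_{[d]}$, with $Y_{[d]}$ lowering weights by exactly $d$. Note that $q^\lambda Y_{[d]}q^{-\lambda}=q^{-d}Y_{[d]}$.
\end{notation}

The next lemma is the version for Wach modules of a congruence due to Gee and Kisin, for which see \cite{BGK}.

\begin{lemma}\label{eigenvalues}
Let $N$ be a Wach module over $\OO$ of type $\lambda$. The characteristic polynomial of $\Theta$ in degree $i+1$ is congruent modulo $p$ to $\prod_{d\in\lambda_{\tau_i}}(T+d)$.
\end{lemma}
\begin{proof}
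Write $A=Bq^\lambda C$ with $B,C$ invertible over $S_\OO[\frac1p]$, of degrees $1$ and $0$. Then $B^{-1}G\gamma(B)=q^\lambda H\eta^{-\lambda}q^{-\lambda}$ where $H=C\varphi(G)\gamma(C)^{-1}$. Modulo $q$ we have $H\equiv1$ and $\gamma(B)\equiv B$. So at $q=0$ the eigenvalues of $G$ in degree $i+1$ are the values of the $\eta^{-d}$, and those of $\delta$ are the values of the $(\eta^{-d}-1)/vw$. Evaluation at $q=0$ and at $v=0$ agree modulo $p$, and $(\eta^{-d}-1)/vw$ takes the value $-d$ at $v=0$.
\end{proof}

\section{Normal forms}\label{normal}

In this section $\lambda$ has entries in $[0,h]$, where either $h=p$, or $h=p+1$ and $p\geq5$. In both cases $h<2p-2$. The normal form below is modelled on that found for Breuil--Kisin modules in \cite{GLS}, and the construction of $\gamma$ by successive approximation follows \cite{Wach} and \cite{BLZ}.

\subsection{Constructing the action of \texorpdfstring{$\gamma$}{gamma}}

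\begin{definition}
A \emph{datum} over $R$ is a tuple $(B,g,X,\Theta)$. Here $B=B_0+B_1v+\cdots$ is an invertible matrix of degree $1$ over $S_R$, and $g,X,\Theta$ are matrices of degree $0$ over $R$, with $g$ invertible and $X=X_{[p+1]}$. Its Frobenius matrix is
\begin{equation}\label{frobmatrix}
A=Bq^\lambda(1+q^pX)g(1+\mu\Theta).
\end{equation}
We write $\Theta^g=g\Theta g^{-1}$. Note that $X^2=0$, and that $X=0$ if $h=p$.
\end{definition}

By a \emph{regular function} of a datum we mean a polynomial over $\ZZ_p$, independent of $R$, in the entries of $B_0^{\pm1}$, $B_1$, $g^{\pm1}$, $X$, $\Theta$ and $(1+\mu(0)\Theta)^{-1}$. The last matrix exists because $p$ divides $\mu(0)$.

\begin{lemma}\label{omega}
Let $G=1+vw\delta$ be any matrix with residue $\Theta$ and set $\Omega=1+\mu\Theta$. Then
$$
\Omega\varphi(G)\gamma(\Omega)^{-1}=1+vq^p\kappa\Theta+vq^{2p-2}H_0
$$
for a matrix $H_0$ over $S_R$ such that $H_0(0)$ is a regular function of $\Theta$.
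\end{lemma}
\begin{proof}
By Lemma~\ref{kappa},
$$
\Omega\varphi(G)-\gamma(\Omega)=vq^p\kappa\Theta+\varphi(vw)(\varphi(\delta)-\Theta)+\mu\varphi(vw)\Theta\varphi(\delta).
$$
The second term is divisible by $\varphi(v)^2$, and so by $v^2q^{2p-2}$. In the third $\mu\varphi(vw)\in vq^{2p-2}S$. Now multiply by $\gamma(\Omega)^{-1}=1-\gamma(\mu)\Theta\gamma(\Omega)^{-1}$ and use that $\gamma(\mu)\in q^{p-1}S$.
\end{proof}

\begin{proposition}\label{equations}
There is a matrix of regular functions of the form
\begin{equation}\label{Psi}
\Psi=B_0\Big(-\lambda+\sum_{d\leq p}p^{p-d}\Theta^g_{[d]}\Big)B_0^{-1}-pB_1B_0^{-1}+p^{2p-2-h}\Psi',
\end{equation}
with $\Psi'$ regular and of degree $0$, which has the following property. Given a datum, there is a $G$ with residue $\Theta$ making \eqref{frobmatrix} into a Wach module if and only if
\begin{equation}\label{twoeq}
\Theta^g_{[p+1]}=pX,\qquad\Theta=\Psi.
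\end{equation}
In this case $G$ is unique, and the Wach module has type $\lambda$.
\end{proposition}
\begin{proof}
For $G$ of degree $0$ with residue $\Theta$ put $\Phi(G)=A\varphi(G)\gamma(A)^{-1}$. We have to solve $\Phi(G)=G$. We can write
$$
\Phi(G)=B\,(q^\lambda Hq^{-\lambda})\,\eta^{-\lambda}\gamma(B)^{-1},
$$
where $H=(1+q^pX)\,g\Omega\varphi(G)\gamma(\Omega)^{-1}g^{-1}\,(1-\eta^pq^pX)$. Lemmas~\ref{kappa} and~\ref{omega} give $H=1+vq^p\kappa(\Theta^g-pX)+vq^{2p-2}H_1$, with $H_1(0)$ a regular function of the datum. Therefore
\begin{equation}\label{conjH}
q^\lambda Hq^{-\lambda}=1+v\kappa\sum_{d\leq h}q^{p-d}(\Theta^g-pX)_{[d]}+v\sum_{d\leq h}q^{2p-2-d}(H_1)_{[d]}.
\end{equation}
As $\eta\equiv1$ and $\gamma(B)\equiv B$ modulo $v$, the matrix $\Phi(G)-1$ has entries in $vS_R$ if and only if the same is true of $q^\lambda Hq^{-\lambda}-1$. By \eqref{conjH} this is the first equation of \eqref{twoeq}.

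Assume this equation and compute modulo $v^2$. We have $\eta^{-\lambda}\equiv1-vw\lambda$ and $B\gamma(B)^{-1}\equiv1-vw\,pB_1B_0^{-1}$. Since $q(0)=p$ and $\kappa(0)=w(0)$, the residue of $\Phi(G)$ is given by an expression \eqref{Psi}, in which $\Psi'$ comes from the last sum in \eqref{conjH}. In particular \eqref{twoeq} is necessary.

If \eqref{twoeq} holds then $\Phi$ preserves the set of $G$ with residue $\Theta$. Put $\mathfrak{a}=(p,v)$, which contains $q$. If $G-G'$ has entries in $v^2\mathfrak{a}^j$ then $\varphi(G-G')$ has entries in $v^2q^{2p-2}\mathfrak{a}^j$. As $q^h\gamma(A)^{-1}$ is integral, $\Phi(G)-\Phi(G')$ has entries in $v^2\mathfrak{a}^{j+1}$. So $\Phi$ is a contraction and has exactly one fixed point. The type is visible from \eqref{frobmatrix}.
\end{proof}

We call a datum satisfying \eqref{twoeq} \emph{admissible}. By the uniqueness of $G$, passing from an admissible datum to its Wach module commutes with reduction modulo $\mm$.

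\subsection{Finding a datum}

\begin{proposition}\label{finddatum}
Let $N$ be a Wach module over $R$ with residue $\Theta$, and suppose $A=B'q^\lambda C$ with $B',C$ invertible over $S_R$ of degrees $1$ and $0$. Then $N$, with its basis, comes from an admissible datum $(B,g,X,\Theta)$. The datum is obtained from $(B',C,\Theta)$ by a procedure which commutes with reduction modulo $\mm$, and which returns $(B',g,X,\Theta)$ if $C=(1+q^pX)g(1+\mu\Theta)$.
\end{proposition}
\begin{proof}
Put $\Omega=1+\mu\Theta$ and let $g$ be the value of $C\Omega^{-1}$ at $q=0$. As $C\Omega^{-1}g^{-1}\equiv1$ modulo $q$, it factors uniquely as $L'(1+Y')$, where $L'$ has only components $[d]$ with $d\leq0$ and $Y'$ has only components with $d>0$. Moreover $Y'\equiv0$ modulo $q$. For $d=1,2,\ldots$ in turn, expand the current $Y'_{[d]}$ in powers of $q$, let $Y''$ be the sum of the terms of order $\geq d$, and replace $1+Y'$ by $(1-Y'')(1+Y')$. We arrive at
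$$
C\Omega^{-1}g^{-1}=L(1+Y),
$$
where $q^\lambda Lq^{-\lambda}$ is invertible over $S_R$, and where $Y=\sum_{d>0}Y_{[d]}$ with the entries of $Y_{[d]}$ in the $R$-span of $q,\ldots,q^{d-1}$. With $B=B'q^\lambda Lq^{-\lambda}$ we have $A=Bq^\lambda(1+Y)g\Omega$.

We claim that $q^p$ divides $Y$. Put $H=(1+Y)g\Omega\varphi(G)\gamma(\Omega)^{-1}g^{-1}\gamma(1+Y)^{-1}$. As in the last proof $q^\lambda Hq^{-\lambda}-1$ has entries in $vS_R$, so $vq^d$ divides $H_{[d]}$ for $d>0$. On the other hand Lemma~\ref{omega} gives
$$
H-1\equiv(Y-\gamma(Y))\gamma(1+Y)^{-1}\mod vq^p.
$$
If the lowest non-zero term of $Y$ were $q^jY_j$ with $1\leq j\leq p-1$, we would have
$$
\frac{H-1}{v}\equiv-\frac{\eta^j-1}{v}\,q^jY_j\mod q^{j+1}.
$$
The factor $(\eta^j-1)/v$ has constant term $jw(0)$ and so is a unit. Since $Y_j$ has only components $[d]$ with $d>j$ this is a contradiction. As $h\leq p+1$ it follows that $Y=q^pX$ with $X=X_{[p+1]}$ constant. The resulting datum is admissible by Proposition~\ref{equations}, and the last assertion is clear from the construction.
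\end{proof}

Over $\FF$ the required factorisation of $A$ always exists. Over $\OO$ it exists provided the type does not change under reduction.

\begin{lemma}\label{liftdatum}
Let $N$ be a Wach module over $\OO$ of type $\lambda$. Suppose that $N\otimes_\OO\FF$ comes from an admissible datum for the same $\lambda$. Then $N$ comes from an admissible datum lifting it.
\end{lemma}
\begin{proof}
Lift the given basis to a homogeneous basis of $N$. We first show that $A=B'q^\lambda C'$ with $B',C'$ invertible over $S_\OO$, working in one degree at a time. If $d$ is the smallest weight then $q^d$ divides $A$ over $S_\OO[\frac1p]$, and hence over $S_\OO$. The reduction of $q^{-d}A$ has an entry which is a unit, so $q^{-d}A$ does too. Row and column operations split off a $1\times1$ block $q^d$, and we conclude by induction.

The given datum provides a second factorisation $\ol{A}=\ol{B}v^\lambda\ol{C}$, with $\ol{C}=(1+v^p\ol{X})\ol{g}(1+\mu\ol{\Theta})$. If $\ol{L}=\ol{C}(\ol{C'})^{-1}$ then $v^\lambda\ol{L}v^{-\lambda}$ is integral. So $\ol{L}$ has a lift $L$ with $q^d$ dividing $L_{[d]}$ for $d>0$. The factorisation $A=(B'q^\lambda L^{-1}q^{-\lambda})q^\lambda(LC')$ lifts that of $\ol{A}$. Now apply Proposition~\ref{finddatum}.
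\end{proof}

\section{Weights in \texorpdfstring{$[0,p]$}{[0,p]}}\label{small}

In this section $h=p$ and we prove Theorem~\ref{thmB}.

\subsection{Lifting Wach modules}
By Proposition~\ref{finddatum} every Wach module over $\FF$ of type $\lambda$ comes from an admissible datum $(B,g,0,\Theta)$. Over $\FF$ admissibility reads
\begin{equation}\label{modpeq}
\Theta=B_0(-\lambda+\Theta^g_{[p]})B_0^{-1}.
\end{equation}
So, just as in Lemma~\ref{eigenvalues}, the eigenvalues of $\Theta$ in degree $i+1$ are the $-d$ with $d\in\lambda_{\tau_i}$.

\begin{remark}\label{determined}
A multiset of integers in $[0,p]$ is determined by its sum together with its reduction modulo $p$. The type of a Wach module $N$ over $\FF$ of height $\leq p$ is therefore determined by the dimensions of the graded pieces of $N/\varphi^*N$ and the characteristic polynomials of $\Theta$ in each degree. Comparing with Lemma~\ref{eigenvalues} and taking determinants, we see that a Wach module over $\OO$ of height $\leq p$ has the same type as its reduction. For Breuil--Kisin modules this was proved in \cite{GLS}.
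\end{remark}

\begin{proposition}\label{lifting}
After enlarging $\OO$, every Wach module over $\FF$ of height $\leq p$ lifts to a Wach module over $\OO$ of the same type.
\end{proposition}
\begin{proof}
Let $n$ be the rank in each degree, and choose an admissible datum for the module. Fix lifts to $\OO$ of the coefficients $B_j$ with $j\geq1$. The triples $(B_0,g,\Theta)$ with $B_0$, $g$ and $1+\mu(0)\Theta$ invertible form a smooth $\OO$-scheme of relative dimension $3fn^2$. Let $\mathcal{Y}$ be the subscheme cut out by the $fn^2$ equations $\Theta=\Psi$. Our datum is a closed point of $\mathcal{Y}$.

The special fibre of $\mathcal{Y}$ is given by \eqref{modpeq}. On it $\Theta$ has fixed eigenvalues, and so lies in one of finitely many orbits under conjugation by $\GL_n^f$. When $g$ and $\Theta$ are given, the possible $B_0$, if there are any, form a coset of the centraliser of $\Theta$ in $\GL_n^f$. The dimensions of an orbit and its centraliser add up to $fn^2$, so the special fibre has dimension $\leq2fn^2$. At our point the $fn^2$ equations and a uniformiser of $\OO$ therefore form a regular sequence, and $\mathcal{Y}$ is flat over $\OO$ there. So the point lifts to a finite extension of $\OO$, and Proposition~\ref{equations} finishes the proof.
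\end{proof}

Deducing flatness from a count of equations and a bound on the special fibre is a familiar method; see for instance \cite{BLL}.

\subsection{Changing Frobenius}
In the next proof we find a fixed point of an automorphism of finite order by twisting along a totally ramified cyclic cover. This device is borrowed from an argument of Koll\'ar about rationally connected varieties (cf.\ \cite{Debarre}).

\begin{proposition}\label{inertial}
Suppose $\rhobar_1|_{I_K}\cong\rhobar_2|_{I_K}$ and that $\lambda$ has entries in $[0,p]$. If $\rhobar_1$ admits a Wach lattice of type $\lambda$ then so does $\rhobar_2$.
\end{proposition}
\begin{proof}
We may assume $\rhobar_1$ and $\rhobar_2$ are equal on $I_K$. They both have finite image, so they are equal on $G_{K'}$ for some finite unramified $K'/K$. We assume the residue field $k'$ of $K'$ embeds in $\FF$. Let $M'=M(\rhobar_1|_{G_{K'}})$. The identifications $M'=k'\otimes_kM(\rhobar_j)$, for $j=1,2$, give two actions of $\Gal(K'/K)$ on $M'$. Let $\sigma_1,\sigma_2$ be the actions of a generator. They are $k'$-semilinear and $\FF((v))$-linear, and they commute with $\varphi$ and $\gamma$. Let $\lambda'$ be the pull-back of $\lambda$ to $K'$. By Galois descent, Wach lattices of type $\lambda$ for $\rhobar_j$ correspond to $\sigma_j$-stable Wach lattices of type $\lambda'$ in $M'$. Let $N$ be such a lattice for $j=1$.

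As $\FF$ grows, the Wach lattices of type $\lambda'$ in $M'$ form the points of a projective variety $\mathcal{X}$ over $\Fbar$. Indeed, by Lemma~\ref{bounded} the Wach lattices of height $\leq p$ correspond to subspaces of $v^{-1}N/vN$, and they are defined there by closed conditions. On this closed set the dimensions in Remark~\ref{determined} are locally constant. So are the characteristic polynomials, since their coefficients are regular functions with values in $\FF_p$. Hence the type is locally constant.

Let $\mathcal{A}=\End(M')\otimes_\FF\Fbar$, endomorphisms being taken as a $(\varphi,\gamma)$-module over $k'\otimes_{\FF_p}\FF((v))$. This is a finite dimensional algebra. Both $\sigma_j$ and the algebraic group $\mathcal{A}^\times$ act on $\mathcal{X}$, and $\sigma_2=a\sigma_1$ with $a\in\mathcal{A}^\times$.

A field of Laurent series over $\Fbar$ has cyclic extensions of every degree, by Kummer and Artin--Schreier--Witt theory. So $\Lambda=\Fbar((t))$ has a continuous $\Fbar$-automorphism $\theta$ of order $[K':K]$. Let the generator of $\Gal(K'/K)$ act on $\mathcal{A}\otimes\Lambda$ by $\operatorname{Ad}(\sigma_1)\otimes\theta$. Since $\sigma_2^{[K':K]}=1$, the element $a$ defines a $1$-cocycle. Hilbert's Theorem 90 holds for the units of a finite dimensional algebra \cite[Chapter X, \S1, Exercise 2]{SerreLF}, so there is a $\xi\in(\mathcal{A}\otimes\Lambda)^\times$ with
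$$
\xi\circ(\sigma_1\otimes\theta)=(\sigma_2\otimes\theta)\circ\xi.
$$
Thus $\xi N\in\mathcal{X}(\Lambda)$ is fixed by $\sigma_2\otimes\theta$. As $\mathcal{X}$ is projective this point extends uniquely over $\Fbar[[t]]$. Since $\theta$ is trivial on the residue field, its value at $t=0$ is fixed by $\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) follows from Theorem~\ref{berger}, Remark~\ref{determined} and Proposition~\ref{lifting}. Part (2) then follows from Proposition~\ref{inertial}.
\end{proof}

\section{A rigid lattice}\label{rigid}

From now on $p\geq5$ and $h=p+1$. In this section we define the representation $\rhobar_0$ of Theorem~\ref{thmA}, and determine the reduction of the Wach module of any lift of $\rhobar_0\oplus U(-1)$.

\subsection{The construction}
Let $r$, $\mathcal{L}$ and $b$ be as in Theorem~\ref{thmA}. Enlarging $\FF$, we can choose $x_0,\ldots,x_r\in\FF^b$ so that
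\begin{equation}\label{Ldef}
\mathcal{L}=\Big\{\sum_{i=0}^rc_iT^i\ \Big|\ \sum_{i=0}^rc_ix_i=0\Big\}.
\end{equation}
Put $m=rf+1$.

\begin{construction}\label{Nflat}
Let $V'$ be the graded vector space with one basis vector in each degree, let $V''=(V')^{\oplus b}$, and let $V=V'\oplus V''$. We regard the $x_i$ as elements of degree $0$ in $V''$. Let $s$ be the automorphism of $V$ of degree $1$ which cyclically permutes the basis of each copy of $V'$, so that $s^f=1$. Let $\Sigma\colon V''\to V'$ be the sum of the $b$ coordinates, and define $\nu\colon V\to V$ by $\nu(c',c'')=(\Sigma c'',c'')$. Set
$$
D^\flat=Ve_0\oplus Ve_1\oplus\cdots\oplus Ve_{m+1},
$$
where the symbols $e_j$ have degree $0$. Give weight $0$ to $Ve_0,\ldots,Ve_m$, weight $3$ to $V''e_{m+1}$, and weight $p+1$ to $V'e_{m+1}$. Define an automorphism of degree $1$ by
$$
B^\flat(ce_j)=\begin{cases}
s(c)e_{j+1}&\text{if }j<m,\\
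s(c)e_{m+1}-\nu s(c)e_0&\text{if }j=m,\\
s(c)e_0&\text{if }j=m+1,
\end{cases}
$$
and put $\Theta^\flat=-B^\flat\lambda(B^\flat)^{-1}$. Thus $\Theta^\flat$ acts as $-1$ on $V'e_0$ and as $-3$ on $V''e_0$. It kills $Ve_1,\ldots,Ve_m$ and every $ce_{m+1}-\nu(c)e_0$. In particular it kills $V'e_{m+1}$.

Let $\epsilon$ be the basis vector of degree $0$ in $V'e_{m+1}$. Let $X^\flat$ kill all the other basis vectors and satisfy
$$
X^\flat\epsilon=\sum_{i=0}^rx_ie_{1+if}.
$$
We have $\Theta^\flat_{[p+1]}=0$, and also $\Theta^\flat_{[p]}=0$ because no two of the weights differ by $p$. So $(B^\flat,1,X^\flat,\Theta^\flat)$ is an admissible datum over $\FF$. Let $N^\flat$ be its Wach module, and define $\rhobar_0$ by $M(\rhobar_0)=N^\flat[\frac1v]$.
\end{construction}

\begin{construction}\label{NU}
Let $U$ be unramified of dimension $r$. It corresponds to a graded vector space $D_p$, of dimension $r$ in each degree, with an automorphism $Z$ of degree $1$ such that $Z^f$ acts on $D_p^{(0)}$ by a conjugate of $\Frob$. Thus
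\begin{equation}\label{detZ}
\det(1-TZ\mid D_p)=P_U(T^f).
\end{equation}
Give $D_p$ weight $p$. Then $(Z,1,0,0)$ is an admissible datum over $\FF$, and its Wach module $N_U$ is a Wach lattice for $U(-1)=U(-p)$. Indeed, the Wach module of $\ZZ_p(-1)$ has a basis in which $A=q$, so the reduction of its $p$-th tensor power has $A=v^p$ and residue $0$.
\end{construction}

\begin{notation}
Put $D=D^\flat\oplus D_p$, and let $\lambda$ now denote the weights of $D$. In each degree these form the multiset in Theorem~\ref{thmA}. Let $(\ol{B},1,\ol{X},\ol{\Theta})$ be the direct sum of the two data. Its Wach module $\ol{N}=N^\flat\oplus N_U$ is a Wach lattice of type $\lambda$ for $\rhobar_0\oplus U(-1)$.
\end{notation}

\subsection{Uniqueness}
The weight $3$ and the map $\nu$ were introduced for the sake of the next lemma.

\begin{lemma}\label{unique}
Every Wach lattice $N'$ of height $\leq p+1$ for $\rhobar_0\oplus U(-1)$ contains $\ol{N}$. If $N'$ is the reduction of a Wach module over $\OO$ of type $\lambda$ then $N'=\ol{N}$.
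\end{lemma}
\begin{proof}
As $\varphi$ is flat on $\FF[[v]]$, the intersection $N''=\ol{N}\cap N'$ is a Wach lattice of height $\leq p+1$. It contains $v\ol{N}$ by Lemma~\ref{bounded}. We must show that $D''=N''/v\ol{N}$ is all of $D=\ol{N}/v\ol{N}$.

Let $z\in D_3\oplus D_p\oplus D_{p+1}$. Since $v^{p-1}$ divides $\mu$ in $S_\FF$, formula \eqref{frobmatrix} gives $\varphi(z)\in v^3\ol{N}$. Hence
$$
v^{p-1}\varphi(z)\in v^{p+2}\ol{N}\subset v^{p+1}N''\subset\varphi^*N''.
$$
But $\varphi^*\ol{N}/\varphi^*N''=(\FF[v]/v^p)\otimes_\FF(D/D'')$, so $z\in D''$.

Since $(\gamma-1)N''\subset vN''$ the subspace $D''$ is stable under $\ol{\Theta}$. For $c\in V''$ it therefore contains
$$
\ol{\Theta}(ce_{m+1})=-\Sigma(c)e_0-3ce_0.
$$
The two terms lie in different eigenspaces of $\ol{\Theta}$, so each is in $D''$. As $\Sigma$ is surjective, $Ve_0\subset D''$. Finally $D''$ is stable under $\varphi$, which modulo $v$ maps $Ve_j$ onto $Ve_{j+1}$ for $j<m$. So $D''=D$.

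For the second statement, taking determinants shows that $N'/\varphi^*N'$ and $\ol{N}/\varphi^*\ol{N}$ have the same length, namely the sum of the entries of $\lambda$. These lengths differ by $p-1$ times the length of $N'/\ol{N}$.
\end{proof}

\section{Weights in \texorpdfstring{$[0,p+1]$}{[0,p+1]}}\label{large}

We now decide when $\ol{N}$ lifts. In this section $D$, $D_d$ and $V$ denote the free $\OO$-modules on the same bases as before. No two of $0,3,p,p+1$ differ by $p-1$, and $2p-2-h=p-3\geq2$. So \eqref{Psi} takes the form
\begin{equation}\label{Psi2}
\Psi=B_0(-\lambda+\Theta^g_{[p]})B_0^{-1}-pB_1B_0^{-1}+p^2\Psi''
\end{equation}
with $\Psi''$ regular. Note also that $\Theta^g_{[p]}$ is just a map $D_p\to D_0$, and $\Theta^g_{[p+1]}$ a map $D_{p+1}\to D_0$.

\subsection{The obstruction}

\begin{proposition}\label{necessary}
If $\rhobar_0\oplus U(-1)$ has a crystalline lift with weights $\lambda$ then $P_U\in\mathcal{L}$.
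\end{proposition}
\begin{proof}
By Lemmas~\ref{unique} and~\ref{liftdatum} the Wach module of the lift comes from an admissible datum $(B,g,X,\Theta)$ lifting $(\ol{B},1,\ol{X},\ol{\Theta})$. As $\ol{B}$ is constant, $B_1\equiv0$ modulo $\mm$. Put $J=gB_0$, which lifts $\ol{B}$, and $a=\Theta^g_{[p]}$. Then \eqref{twoeq} and \eqref{Psi2} give
\begin{equation}\label{key}
\Theta^g\equiv J(-\lambda+a)J^{-1}\mod p\mm,\qquad\Theta^g_{[p+1]}=pX.
\end{equation}

We first simplify \eqref{key} by passing to a quotient. Let
$$
\omega\colon D\to Q=D\big/\big(D_3+D_p+D_{p+1}+J(D_3+D_{p+1})\big)
$$
be the projection. Since $\ol{B}(D_3+D_{p+1})=Ve_0$, the module $Q$ is free and $\omega$ identifies it with $Ve_1\oplus\cdots\oplus Ve_m$. The map $\omega J$ kills $D_3+D_{p+1}$, and it kills $D_p$ modulo $\mm$. Hence $\omega J\lambda\equiv0$ modulo $p\mm$, and
$$
\omega\Theta^g\equiv\omega Ja\pr_pJ^{-1}\mod p\mm.
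$$
Let $Y\in\End(D_p)$ be the restriction of $\pr_pJ^{-1}$, which lifts $Z^{-1}$, and let $y=\pr_pJ^{-1}\epsilon$. Restricting the last congruence to $D_p$, and evaluating it at $\epsilon$, we find
\begin{equation}\label{key2}
\omega a\equiv\omega JaY,\qquad p\,\omega X\epsilon\equiv\omega Jay\qquad\mod p\mm.
\end{equation}

Next we claim there are linear maps $\ell_1,\ldots,\ell_m\colon Q\to V$ such that
\begin{itemize}
\item modulo $\mm$, the map $\ell_j$ sends $ce_j$ to $s^{1-j}(c)$ and kills $Ve_i$ for $i\neq j$;
\item for $1\leq j<m$ there is an exact equality $\ell_{j+1}\omega J=\ell_j\omega$ of maps $D_0\to V$.
\end{itemize}
(This expresses the rigidity of a generic matrix pencil.) To prove it consider
$$
\Hom(Q,V)^m\to\Hom(D_0,V)^{m-1},\qquad(\ell_j)_j\mapsto(\ell_{j+1}\omega J-\ell_j\omega)_{j<m}.
$$
If $V$ has rank $e$ then the source has rank $m^2e^2$ and the target has rank $(m^2-1)e^2$. We compute the kernel modulo $\mm$. Write $\ell_{j,i}\in\End(V)$ for the restriction of $\ell_j$ to $Ve_i$, and set $\ell_{j,0}=\ell_{j,m+1}=0$. The equations are
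$$
\ell_{j+1,i+1}\circ s=\ell_{j,i}\qquad(1\leq j<m,\ 0\leq i\leq m).
$$
If $i<j$ they link $\ell_{j,i}$ to $\ell_{j-i,0}=0$, and if $i>j$ they link it to $\ell_{j+m+1-i,m+1}=0$. The remaining equations say $\ell_{j,j}=\ell_{1,1}s^{1-j}$. So the kernel modulo $\mm$ has dimension $e^2$, and the map is surjective. Every element of the kernel modulo $\mm$ therefore lifts to the kernel over $\OO$, which proves the claim.

Put $\beta_j=\ell_j\omega Ja\colon D_p\to V$. By the claim and the first part of \eqref{key2},
$$
\beta_{j+1}=\ell_j\omega a\equiv\beta_jY\mod p\mm.
$$
The second part of \eqref{key2} now gives
$$
p\,\ell_{j+1}(\omega X\epsilon)\equiv\beta_1Y^jy\mod p\mm\qquad(0\leq j\leq rf).
$$
Let $\sum_{j=0}^{rf}d_jT^j$ be the characteristic polynomial of $Y$. Using the Cayley--Hamilton theorem and then dividing by $p$, we obtain
$$
\sum_{j=0}^{rf}d_j\,\ell_{j+1}(\omega X\epsilon)\equiv0\mod\mm.
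$$
Modulo $\mm$ the vector $\ell_{j+1}(\omega X\epsilon)$ is $x_i$ if $j=if$, and is zero if $f\nmid j$. By \eqref{detZ} the reduction of $\sum d_jT^j$ is a non-zero multiple of $P_U(T^f)$. So the coefficients of $P_U$ satisfy the condition in \eqref{Ldef}.
\end{proof}

\subsection{Constructing lifts}
The last proof suggests looking for a solution in which $a$ and $y$ are both of size $\sqrt{p}$.

\begin{proposition}\label{sufficient}
Suppose that $P_U\in\mathcal{L}$ and that $\Frob$ has a cyclic vector in $U$. Then $\rhobar_0\oplus U(-1)$ has a crystalline lift with weights $\lambda$.
\end{proposition}
\begin{proof}
By Theorem~\ref{berger} and Proposition~\ref{equations} it is enough to lift $(\ol{B},1,\ol{X},\ol{\Theta})$ to an admissible datum. Assume $\OO$ contains an element $\varpi$ with $\varpi^2=p$. The formula for $B^\flat$ makes sense over $\OO$. Choose a lift of $Z$, denoted again by $Z$, and put $J_0=B^\flat\oplus Z$ and $\Theta_0=-J_0\lambda J_0^{-1}$. Then $\Theta_0$ kills $D_{p+1}$, acts as $-p$ on $D_p$, and restricts to an automorphism of $Ve_0$.

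\emph{Setting up the equations.} All vectors and maps chosen in this paragraph have degree $0$. Fix for the moment $y\in D_p$, $\zeta\in Ve_0$ and $\alpha_0\colon D_p\to V$. Our unknowns are maps $\alpha_1,\ldots,\alpha_m\colon D_p\to V$ and $\sigma\colon D_p\to Ve_0$, and matrices $X=X_{[p+1]}$ and $\Xi$. Put $\alpha=\sum_{j=0}^m\alpha_je_j\colon D_p\to D_0$, and extend $\alpha$ and $Z^{-1}$ by zero on $D^\flat$. Let $\iota$ be the unipotent automorphism of $D$ with
$$
\iota(z)=z+\varpi\sigma(z)\quad(z\in D_p),\qquad\iota(\epsilon)=\epsilon+\varpi y+p\zeta,
$$
which fixes all other basis vectors. We take $g=1$, $B=\iota^{-1}J_0$ and
$$
\Theta=B(-\lambda+\varpi\alpha)B^{-1}+p^2\Xi=\iota^{-1}\Theta_1\iota+p^2\Xi,\qquad\Theta_1=\Theta_0+\varpi J_0\alpha Z^{-1}.
$$
Whatever the unknowns, $B$ lifts $\ol{B}$ and $\Theta$ lifts $\ol{\Theta}$. By \eqref{Psi2} the datum $(B,1,X,\Theta)$ is admissible provided
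\begin{equation}\label{system}
\alpha=\varpi^{-1}\Theta_{[p]},\qquad X=p^{-1}\Theta_{[p+1]},\qquad\Xi=\Psi''.
\end{equation}

\emph{Solving the equations.} For $z\in D_p$ we compute
\begin{align*}
\Theta_1\iota(z)&=\varpi(\Theta_0\sigma z+J_0\alpha Z^{-1}z)-pz,\\
\Theta_1\iota(\epsilon)&=p(\Theta_0\zeta+J_0\alpha Z^{-1}y)-p\varpi y,
\end{align*}
while $\Theta_1\iota$ kills the other basis vectors of $D_{p+1}$. So the first two right hand sides in \eqref{system} are polynomials over $\OO$ in the unknowns. The third is a $p$-adic limit of such polynomials. Since $\iota\equiv1$ modulo $\varpi$, the first equation reduces modulo $\varpi$ to
$$
\alpha_j=s\alpha_{j-1}Z^{-1}\quad(1\leq j\leq m),\qquad\Theta_0\sigma=(\alpha_0+\nu s\alpha_mZ^{-1})e_0.
$$
The second reduces to
\begin{equation}\label{Xeps}
X\epsilon=\sum_{j=1}^ms\alpha_{j-1}Z^{-1}(y)e_j+\big(\Theta_0\zeta-\nu s\alpha_mZ^{-1}(y)e_0\big),
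\end{equation}
together with the vanishing of $X$ on the other basis vectors. The third expresses $\Xi$ as a function of $X$, because $B$ and $\Theta$ are constant modulo $\varpi$. The reduced system is thus triangular in $\alpha_1,\ldots,\alpha_m,\sigma,X,\Xi$. It has a unique solution and its Jacobian is invertible. By Hensel's lemma \eqref{system} has a solution over $\OO$.

\emph{Choosing the parameters.} It remains to choose $y,\alpha_0,\zeta$ so that $X$ lifts $\ol{X}$. Only their reductions matter, so we work over $\FF$. The coefficient of $e_j$ in \eqref{Xeps} is $s^j\alpha_0(Z^{-j}y)$ for $1\leq j\leq m$. We therefore need
\begin{equation}\label{target}
\alpha_0(Z^{-j}y)=\begin{cases}s^{-1}(x_i)&\text{if }j=1+if,\\0&\text{otherwise,}\end{cases}\qquad(1\leq j\leq m).
\end{equation}
Take $y\in D_p^{(0)}$ to be a cyclic vector for $Z^f$. Then $Z^{-1}y,\ldots,Z^{-rf}y$ is a homogeneous basis of $D_p$, and \eqref{target} for $j\leq rf$ defines an $\alpha_0$ of degree $0$. If $P_U=\sum c_iT^i$ then $c_r\neq0$ and $\sum c_iZ^{-1-if}y=0$. By hypothesis $\sum c_ix_i=0$, so \eqref{target} also holds for $j=m$. Finally choose $\zeta$ so that the bracketed term in \eqref{Xeps} vanishes.
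\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\rhobar_0$ and $\lambda$ as in Section~\ref{rigid}. Proposition~\ref{necessary} shows that (1) implies (2). Suppose that $P_U\in\mathcal{L}$. Let $F_0\in\GL_r(\FF)$ be the matrix of $\Frob$ on $U$, let $F_1$ be the companion matrix of its characteristic polynomial, and let $U_1$ be the unramified representation defined by $F_1$. By Proposition~\ref{sufficient} there is a crystalline lift $\rho\colon G_K\to\GL_n(\OO)$ of $\rhobar_0\oplus U_1(-1)$ with weights $\lambda$. We show that $\rhobar_0\oplus U(-1)$ is the reduction of another lattice in the same representation.

The matrix $F_0$ lies in the closure of the conjugacy class of $F_1$. So, after enlarging $\OO$, there is a $\xi\in\GL_r(\FF((t)))$ such that $\xi F_1\xi^{-1}$ is integral and reduces to $F_0$. Conjugating $\rhobar_0\oplus U_1(-1)$ by $1\oplus\xi$ gives a representation over $\FF[[t]]$ with reduction $\rhobar_0\oplus U(-1)$. Write $\xi=\xi_1\operatorname{diag}(t^{n_i})\xi_2$ with $\xi_1,\xi_2\in\GL_r(\FF[[t]])$, and choose $l>2\max|n_i|$. Let $\OO'$ be obtained from $\OO$ by adjoining an $l$-th root $t'$ of a uniformiser, so that $\OO'/\mm\OO'=\FF[t]/t^l$. Lift $\xi_1$ and $\xi_2$ modulo $t^l$ to $\xi_1',\xi_2'\in\GL_r(\OO')$, and put $\xi'=\xi_1'\operatorname{diag}((t')^{n_i})\xi_2'$. Conjugation by the diagonal factor changes valuations by less than $l$, so the integrality of the result, and its reduction, can be read off modulo $\mm\OO'$. The conjugate of $\rho$ by $1\oplus\xi'$ is therefore valued in $\GL_n(\OO')$ and lifts $\rhobar_0\oplus U(-1)$.
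\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
For $h\leq p$ use Theorem~\ref{thmB}. For $h\geq p+1$ apply Theorem~\ref{thmA} with $r=b=1$ and with $\mathcal{L}$ spanned by $1-T$. As $U$ runs over the unramified characters the representations $\rhobar_0\oplus U(-1)$ all have the same restriction to $I_K$, but only the trivial $U$ gives one with a lift of weights $\lambda$. When $f=1$ the weights are those listed.
\end{proof}

\begin{remark}
The same example has two further consequences. Every $\rhobar_0\oplus U(-1)$ admits a Wach lattice of type $\lambda$, so part (1) of Theorem~\ref{thmB} also fails for weights in $[0,p+1]$. Secondly, each character $U$ becomes trivial over a finite unramified extension of $K$. So a representation with no crystalline lift of given weights can acquire one after unramified base change.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar1} R.~Bartlett, \emph{Inertial and Hodge--Tate weights of crystalline representations}, arXiv:1811.10260.

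\bibitem{Bar2} R.~Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, arXiv:1904.12548.

\bibitem{Bar3} R.~Bartlett, \emph{Irreducibility of some crystalline loci with irregular Hodge--Tate weights}, arXiv:2311.11989.

\bibitem{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem{Berger} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem{BLZ} L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of 2-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377.

\bibitem{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), 105--161.

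\bibitem{Debarre} O.~Debarre, \emph{Vari\'et\'es rationnellement connexes}, S\'eminaire Bourbaki, Exp.~905, Ast\'erisque \textbf{290} (2003), 243--266.

\bibitem{Fon} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I}, The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem{GHS} T.~Gee, F.~Herzig and D.~Savitt, \emph{General Serre weight conjectures}, J. Eur. Math. Soc. \textbf{20} (2018), 2859--2949.

\bibitem{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem{KLS} K.~Kansal, B.~Levin and D.~Savitt, \emph{Inclusions between $p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem{SerreLF} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\bibitem{Serre87} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\operatorname{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$}, Duke Math. J. \textbf{54} (1987), 179--230.

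\bibitem{Wach} N.~Wach, \emph{Repr\'esentations cristallines de torsion}, Compositio Math. \textbf{108} (1997), 185--240.

\end{thebibliography}
\end{document}
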